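\documentclass[11pt,reqno]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\allowdisplaybreaks[2]

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\cH}{\mathcal H}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\bp}{\mathbf p}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\Var}{Var}

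\title[The White-Noise Limit of the Dean--Kawasaki Equation]
{The White-Noise Limit of the Two-Dimensional\\
Dean--Kawasaki Equation with Coulomb Interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the limit of the two-dimensional Dean--Kawasaki equation
\[
 \partial_t\rho=\Delta\rho-\nabla\!\cdot\!\bigl(\rho(V*\rho)\bigr)
 -\sqrt\varepsilon\,\nabla\!\cdot\!\bigl(\sqrt\rho\circ\xi^K\bigr)
\]
when the Fourier cutoff $K$ of the noise is removed and the noise strength
$\varepsilon$ is kept fixed. The kernel $V$ is any combination of the
Keller--Segel and Biot--Savart kernels, and the mass is arbitrary. The limit
is deterministic and does not depend on $V$. On the time scale
$(\varepsilon K^2)^{-1}$ the density converges in $H^{-1}$ to the solution of
\[
 \partial_sg=\Delta\log g,
\]
which is the Ricci flow on the torus. At every fixed positive time it
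converges to a constant. The noise also suppresses chemotactic collapse above
the critical mass: for every $A$ and all large $K$, the probability of
blow-up before time $K^A$ is at most $K^{-A}$. The proof is a homogenization
argument that uses neither strong compactness nor an explicit invariant
measure.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and main results}

Dean \cite{D96} and Kawasaki \cite{K98} described the density of $N$
diffusing particles by a conservative stochastic PDE, driven by space--time
white noise of strength $\varepsilon=1/N$. To obtain function-valued
solutions one truncates the noise at a frequency $K$. Fehrman and Gess
\cite{FG24} proved well-posedness of the truncated Stratonovich equation, and
Ji \cite{Ji26} extended their theory to Coulomb interactions of subcritical
mass. The limit theorems in \cite{FG23,Ji26} send $\varepsilon$ to zero much
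faster than the correlation volume of the noise. They leave open a basic
question about the truncation: what happens when it is removed at fixed
$\varepsilon$? We answer this question in two dimensions, for every mass.

We use the model of \cite{Ji26}. On the unit torus $\T^2$ it reads
\begin{equation}\label{eq:dk}
 \dd\rho=\bigl[\Delta\rho-\diver\bigl(\rho(V*\rho)\bigr)\bigr]\dd t
 -\sqrt\varepsilon\,\diver\bigl(\sqrt\rho\circ\dd W_K\bigr),
 \qquad \rho(0)=\rho_0 .
\end{equation}
The process $W_K$ consists of the $F_K\simeq K^2$ Fourier modes of frequency
at most $K$ of a vector-valued cylindrical Wiener process. The kernel is
\[
 V=\lambda_V\bigl(\cos(\alpha_V)\nabla G+\sin(\alpha_V)J\nabla G\bigr),
 \qquad \lambda_V\geq0,
\]
where $-\Delta G=\delta_0-1$, $\int G=0$, and $J$ is the rotation by $\pi/2$.
Throughout, $\rho_0\geq0$ is deterministic, has mass $M>0$, and has finite
entropy. The results of \cite{Ji26} require
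\begin{equation}\label{eq:subcritical}
 \lambda_V\max\{\cos(\alpha_V),0\}M<8\pi .
\end{equation}
We do not assume this. For large attractive mass the equation without noise
can blow up in finite time \cite{JL92,KX16}.

Following \cite[Appendix~A]{Ji26}, we approximate the square root by
$\sigma_\zeta(r)=\sqrt{r+\zeta}-\sqrt\zeta$ and the kernel by
$V_\eta=e^{\eta\Delta}V$, where $\zeta,\eta\in(0,1]$. The It\^o form of the
resulting equation is
\begin{equation}\label{eq:dk-reg}
 \dd\rho=\bigl[\Delta\rho-\diver\bigl(\rho(V_\eta*\rho)\bigr)
 +\kappa\Delta\log(\rho+\zeta)\bigr]\dd t
 -\sqrt\varepsilon\,\diver\bigl(\sigma_\zeta(\rho)\dd W_K\bigr),
 \qquad \kappa=\frac{\varepsilon F_K}8,
\end{equation}
and we take $\rho(0)=e^{\eta\Delta}\rho_0$. Distances between densities of
equal mass are measured by
\[
 \|f\|_{-1}=\|\nabla G*f\|_{L^2}.
\]
This seminorm vanishes on constants. In particular,
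$\|\rho\|_{-1}^2=\|\rho-M\|_{-1}^2$ is the Coulomb energy of $\rho$.

The limit will be the logarithmic diffusion equation
\begin{equation}\label{eq:log}
 \partial_sg=\Delta\log g,\qquad g(0)=\rho_0,
\end{equation}
which says that the metric $g\,\mathrm dx^2$ evolves by Ricci flow
\cite{Ham88,Vaz06}. For smooth positive data it has a global smooth solution,
which stays between the minimum and the maximum of the datum. Two such
solutions of mass $M$ satisfy
\begin{equation}\label{eq:log-contraction}
 \frac12\frac{\mathrm d}{\mathrm ds}\|g-\bar g\|_{-1}^2
 =-\int_{\T^2}(g-\bar g)(\log g-\log\bar g)\leq0 .
\end{equation}
The flow therefore extends by continuity to the datum $\rho_0$, and $g$
denotes this extension. Taking $\bar g=M$ in \eqref{eq:log-contraction} shows
that $\|g(s)\|_{-1}\to0$ as $s\to\infty$, first for smooth data and then for
$\rho_0$.

\subsection{Main results}

We first need a solution of \eqref{eq:dk} for masses that violate
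\eqref{eq:subcritical}.

\begin{proposition}[Maximal solution for arbitrary mass]\label{prop:maximal}
For every $\varepsilon>0$ and $K\geq2$ there are a stopping time
$\tau^K\in(0,\infty]$ and an adapted process $\rho^K$ on $[0,\tau^K)$ with the
following properties.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.2em]
\item The process is nonnegative, has mass $M$, and is continuous in
$H^{-1}$. On $\{\tau^K<\infty\}$ one has
$\limsup_{t\uparrow\tau^K}\|\rho^K(t)\|_{-1}=\infty$.
\item For every $T$, on the event $\{T<\tau^K\}$, the solutions of
\eqref{eq:dk-reg} converge in probability to $\rho^K$ in
$C([0,T];H^{-1})\cap L^2((0,T)\times\T^2)$ as $(\zeta,\eta)\to0$.
\item If \eqref{eq:subcritical} holds, then $\tau^K=\infty$ and $\rho^K$ is
the stochastic kinetic solution of \cite[Theorem~1.1]{Ji26}.
\end{enumerate}
\end{proposition}

When \eqref{eq:subcritical} fails, we take (ii) as the definition of the
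solution. We set $\|\rho^K(t)-h\|_{-1}=\infty$ for $t\geq\tau^K$ and every
$h$, so that the statements below include the absence of blow-up.

\begin{theorem}[Suppression of collapse]\label{thm:suppression}
For every $A\geq1$ there are $L$, $\kappa_0$ and $K_0$, depending only on
$A$, $M$, $\lambda_V$ and $\|\rho_0\|_{-1}$, such that
\[
 \Pp\Bigl(\sup_{t\leq K^A}\|\rho^K(t)\|_{-1}\leq L\Bigr)\geq1-K^{-A}
 \qquad\text{whenever }K\geq K_0\text{ and }\kappa_0\leq\kappa\leq K^3 .
\]
In particular, $\Pp(\tau^K\leq K^A)\leq K^{-A}$ for every fixed
$\varepsilon>0$ and all large $K$.
\end{theorem}

Our main result identifies the solution on this whole time interval.

\begin{theorem}[White-noise limit]\label{thm:main}
Let $M>0$ and $V$ be arbitrary, let $\varepsilon=\varepsilon(K)$ be bounded,
and let $A\geq1$.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.2em]
\item Suppose that $\varepsilon>0$ is fixed or, more generally, that
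$\varepsilon\log K\to\infty$. Then, for every $\delta>0$,
\begin{equation}\label{eq:main}
 \lim_{K\to\infty}\ \sup_{0\leq t\leq K^A}
 \Pp\Bigl(\bigl\|\rho^K(t)-g(\kappa t)\bigr\|_{-1}>\delta\Bigr)=0 .
\end{equation}
Thus, in probability in $H^{-1}$,
\[
 \rho^K(s/\kappa)\longrightarrow g(s)\quad(s\geq0),
 \qquad\qquad
 \rho^K(t)\longrightarrow M\quad(t>0).
\]
\item Suppose only that $\varepsilon K^2\to\infty$. Then $\rho^K(t_K)\to M$
in probability in $H^{-1}$ for all times $t_K\leq K^A$ with
$\kappa t_K\to\infty$.
\end{enumerate}
\end{theorem}

Removing the cutoff at $\varepsilon=1/N$ therefore does not recover the
$N$-particle system. The interaction and the randomness both disappear, and
by \eqref{eq:main} no rescaling of time within the range $t\leq K^A$ brings
them back.

Equation \eqref{eq:log} is what remains of \eqref{eq:dk-reg} if everything but
the It\^o correction is deleted. This observation does not justify the limit.
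The entropy balance of \eqref{eq:dk} has a source of order $\varepsilon K^4$,
so it gives no compactness with which to pass to the limit in $\log\rho$.
Moreover, the small-scale oscillations are not negligible: in the stationary
states of mean $a$ constructed below, the covariance of the density and its
logarithm tends to $4a$ (Remark~\ref{rem:oscillations}). One should not
expect the local average of $\log\rho$ to be the logarithm of the local
average of $\rho$. We prove that, for the local equilibria, the two differ by
a constant that does not depend on the density. The Laplacian then removes
this constant.

We do not claim convergence in $L^1$, nor global existence at fixed $K$ when
\eqref{eq:subcritical} fails. In the range
$K^{-2}\ll\varepsilon\lesssim1/\log K$ we identify the limit only after the
initial layer.

\subsection{Related Literature}

Konarovskyi, Lehmann and von Renesse \cite{KLvR19,KLvR20} showed that, for
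smooth interactions, the only solutions of the white-noise martingale problem
are empirical measures of particles. Their result concerns the It\^o equation
without cutoff and does not describe the limit of \eqref{eq:dk}. For
correlated noise, well-posedness is proved in \cite{DG20,FG24,Feh25}, large
deviations in \cite{FG23}, and a central limit theorem in \cite{CF23}. The
last two results are small-noise limits in which the It\^o correction
disappears. The same is true of the large deviation results for Coulomb
kernels of Ji, Sun and Wu \cite{JSW26} and Ji \cite{Ji26}, which assume
$\varepsilon K^4\to0$ and a bound on the attractive mass. A well-known
triviality theorem for the removal of a cutoff, with a different mechanism,
is that of Hairer, Ryser and Weber \cite{HRW12} for the Allen--Cahn equation.

The closest results in spirit are the It\^o--Stratonovich diffusion limits
initiated by Galeati \cite{Gal20}. Flandoli, Galeati and Luo \cite{FGL21}
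used them to delay Keller--Segel blow-up by linear transport noise, and we
borrow their device of cutting off the nonlinearity. Flandoli, Luo and Luongo
\cite{FLL23} treated noise that is nonlinear in the solution and obtained a
nonlinear diffusion. In these works the noise is divergence free. It creates
no $L^2$ norm, so the viscosity gives strong compactness, and the limit of the
It\^o correction can be read off. The Dean--Kawasaki noise is compressible and
this argument is not available. Other mechanisms that suppress chemotactic
blow-up include deterministic mixing \cite{KX16}, random Couette flows
\cite{KT26}, and superlinear multiplicative noise \cite{CZ26}.

Several of our tools are adapted from earlier work. Monotonicity in $H^{-1}$
is the classical approach to stochastic porous medium equations
\cite{LR15,DGG21}. Djurdjevac, Kremp and Perkowski \cite{DKP24} used the
variational theory for a Dean--Kawasaki approximation with small It\^o noise.
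Fehrman \cite{Feh25} showed that Stratonovich square-root noise regularizes
the logarithm of the solution. The $L^1$ comparison is that of
\cite{DG20,FG24}. Coupling with stationary states is a standard method for
attractive particle systems \cite{Rez91}. The combination of monotonicity with
oscillating test functions comes from homogenization \cite{Eva90}, as does the
use of a massive term together with a variance estimate \cite{GO11}.

\subsection{Organization and notation}

The proof has three ingredients. The first is the inequality
\[
 (a-b)(\log a-\log b)\geq4(\sqrt a-\sqrt b)^2 .
\]
The constant $4$ is exactly what the It\^o correction needs to absorb the
noise, so the dynamics without interaction contracts $H^{-1}$ in mean square
for every $\varepsilon$ and $K$. The second is a bound of order $1/\log K$ on
the covariance operator of the noise in $H^{-1}$, which follows from an
entropy bound. It gives Theorem~\ref{thm:suppression} and a law of large
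numbers. The third is the invariance of the equation
$\dd\rho=-\diver(\sqrt\rho\circ\dd W_K)$, in law, under
$\rho\mapsto b^{-1}\rho(b\,\cdot)$. It determines the effective flux up to an
additive constant.

Section~\ref{sec:analytic} contains the deterministic estimates.
Section~\ref{sec:construction} proves Proposition~\ref{prop:maximal} and
Theorem~\ref{thm:suppression}. Section~\ref{sec:relaxed} studies an auxiliary
equation in which the density is pulled towards a prescribed profile. Its
solutions serve as oscillating test functions. Section~\ref{sec:flux} computes
their effective flux, and Section~\ref{sec:limit} compares them with $\rho^K$
to prove Theorem~\ref{thm:main}. Appendix~\ref{app:reg} treats the regularized
equations at fixed parameters.

We write $\|\cdot\|_p$ for the norm of $L^p(\T^2)$,
$\langle\cdot,\cdot\rangle$ for the $L^2$ pairing, and
$\langle f,h\rangle_{-1}=\langle\nabla G*f,\nabla G*h\rangle$. Integrals
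without a domain are over $\T^2$. For $\rho\geq0$ let
\[
 \cH(\rho)=1+\int\rho\log(e+\rho).
\]
Let $(e_k)_{k\in\mathcal E_K}$ be the real orthonormal family consisting of
$1$, $\sqrt2\cos(2\pi m\cdot x)$ and $\sqrt2\sin(2\pi m\cdot x)$, with one $m$
from each pair $\pm m\in\mathbb Z^2$, $0<|m|\leq K$. Let $P_K$ be the
projection onto its span. Then
\begin{equation}\label{eq:modes}
 \sum_ke_k^2=F_K\in[K^2,9K^2],\qquad \sum_ke_k\nabla e_k=0,\qquad
 \sum_k|\nabla e_k|^2=N_K\leq4\pi^2K^2F_K .
\end{equation}
The noise is $W_K=\sum_k\beta^ke_k$, with independent standard planar Brownian
motions $\beta^k$. Its law is invariant under translations of $\T^2$. We
identify it with the Brownian motion $(\beta^k)_k$ in $\R^{2F_K}$. We always
assume $K\geq2$. The symbol $o(1)$ denotes a deterministic quantity that tends
to zero as $K\to\infty$, uniformly in time. It may depend on the parameters
that are held fixed in this limit.

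\section{Coulomb estimates and the monotonicity principle}\label{sec:analytic}

\subsection{Bounds from mass and entropy}

\begin{lemma}[Consequences of finite entropy]\label{lem:entropy}
Let $\rho\geq0$ have mass $m$ and $\cH(\rho)<\infty$. For $n\geq2$ and
$\zeta\in(0,1]$,
\begin{gather}
 \|\rho\|_{-1}^2\leq Cm\,\cH(\rho),\qquad
 \|(1-P_n)\rho\|_{-1}\leq\frac{C\,\cH(\rho)}{\sqrt{\log n}},
 \label{eq:entropy-energy}\\
 \int(\rho-m)\log(\rho+\zeta)\geq
 \max\bigl\{\cH(\rho),\,m\|\log(\rho+\zeta)\|_1\bigr\}-4-2m^2,
 \label{eq:entropy-coercive}
\end{gather}
with an absolute constant $C$.
\end{lemma}

\begin{proof}
We have $e^G\in L^1$ and $rz\leq r\log(e+r)+e^z$ for $r\geq0$. Hence
$G*f\leq C\cH(\rho)$ whenever $0\leq f\leq\rho$, and
\[
 \|f\|_{-1}^2=\int f\,(G*f)\leq C\cH(\rho)\int f .
\]
The choice $f=\rho$ gives the first bound. The choice
$f=\rho\one_{\{\rho>n\}}$, whose mass is at most $\cH(\rho)/\log n$, gives
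$\|f\|_{-1}\leq C\cH(\rho)/\sqrt{\log n}$. The remainder satisfies
$\|(1-P_n)(\rho-f)\|_{-1}\leq n^{-1}\|\rho-f\|_2\leq\sqrt{m/n}$. This proves
\eqref{eq:entropy-energy}.

Next, $\int\rho\log(\rho+\zeta)\geq\int\rho\log\rho\geq\cH(\rho)-1-e$. Since
$\log_+(\rho+\zeta)\leq\rho$, we also have
\[
 -m\int\log(\rho+\zeta)\geq m\|\log(\rho+\zeta)\|_1-2m^2 .
\]
Adding the two inequalities proves \eqref{eq:entropy-coercive}.
\end{proof}

\subsection{The Coulomb flux on energy sublevels}

The Hardy--Littlewood--Sobolev inequality and Ladyzhenskaya's inequality give
\begin{equation}\label{eq:L4}
 \|\nabla G*f\|_4^2\leq C\min\{\|f\|_1,\|f\|_{-1}\}\,\|f\|_2 .
\end{equation}
This makes the Coulomb term comparable to the viscous dissipation. For
nonnegative densities of bounded energy it is in fact of lower order, whatever
the mass.

\begin{lemma}[Small Coulomb flux]\label{lem:coulomb}
For $\delta\in(0,1)$ and $L<\infty$ there is
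$C_\delta=C(\delta,L,M,\lambda_V)$ with the following property. If
$\rho,u\in L^2$ are nonnegative and of mass $M$, $\|\rho\|_{-1}\leq L$, and
$\eta,\eta'\in(0,1]$, then
\begin{align}
 \bigl|\langle\rho\,V_\eta*\rho,\nabla G*(\rho-u)\rangle\bigr|
 &\leq\delta\bigl(\|\rho\|_2^2+\|u\|_2^2\bigr)+C_\delta,
 \label{eq:coulomb-small}\\
 \bigl|\langle\rho\,(V_\eta-V_{\eta'})*\rho,\nabla G*(\rho-u)\rangle\bigr|
 &\leq\bigl(\delta+C_\delta|\eta-\eta'|\bigr)
 \bigl(1+\|\rho\|_2^2+\|u\|_2^2\bigr).
 \label{eq:coulomb-kernel}
\end{align}
\end{lemma}

\begin{proof}
For $r<1/4$ let $m_r=\sup_x\int_{B_r(x)}\rho$. The function
$\psi(y)=\min\{1,2\log_+(\sqrt r/|y|)/\log(1/r)\}$ equals one on $B_r$,
vanishes outside $B_{\sqrt r}$, and has
$\|\nabla\psi\|_2^2=4\pi/\log(1/r)$. Testing $\rho$ with its translates gives
\[
 m_r\leq\pi rM+L\sqrt{4\pi/\log(1/r)} .
\]
Write $V=k_r+k^r$, where $k^r$ is smooth, and $k_r$ is supported in $B_r$ and
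satisfies $|k_r(y)|\leq C\lambda_V/|y|$. Let $\rho^*$ be the
Hardy--Littlewood maximal function of $\rho$. As in Hedberg's inequality
\cite{Hed72}, splitting the convolution at a radius $b$ gives
$|k_r*\rho|\leq C(b\rho^*+m_r/b)$ for every $b>0$. Thus
$|k_r*\rho|^2\leq Cm_r\rho^*$ and $\|k_r*\rho\|_4^2\leq Cm_r\|\rho\|_2$. Since
the heat semigroup contracts $L^4$,
\[
 \|V_\eta*\rho\|_4\leq C\sqrt{m_r\|\rho\|_2}+C_r,\qquad
 \|(V_\eta-V_{\eta'})*\rho\|_4\leq C\sqrt{m_r\|\rho\|_2}+C_r|\eta-\eta'| .
\]
By \eqref{eq:L4},
$\|\nabla G*(\rho-u)\|_4^2\leq CM(\|\rho\|_2+\|u\|_2)$. Both claims follow
from H\"older's inequality with exponents $2,4,4$ and Young's inequality, once
$r$ is so small that $C\sqrt{m_r}\ll\delta$.
\end{proof}

\subsection{Monotonicity of the square-root noise}

For $u\geq0$ define $\cB_\zeta(u)\colon\R^{2F_K}\to H^{-1}$ by
\[
 \cB_\zeta(u)h=-\sqrt{8/F_K}\,
 \diver\Bigl(\sigma_\zeta(u)\sum_kh^ke_k\Bigr),\qquad h^k\in\R^2 .
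\]
Its Hilbert--Schmidt and operator norms are taken with respect to
$\|\cdot\|_{-1}$. Since $\sum_{j=1}^2\|\partial_jf\|_{-1}^2=\|f-\int f\|_2^2$,
the first identity in \eqref{eq:modes} gives
\begin{equation}\label{eq:HS}
 \tfrac12\|\cB_\zeta(u)-\cB_{\zeta'}(v)\|_{\HS}^2
 \leq4\|\sigma_\zeta(u)-\sigma_{\zeta'}(v)\|_2^2,\qquad
 \tfrac12\|\cB_\zeta(u)\|_{\HS}^2\leq4\int u .
\end{equation}

\begin{lemma}[Monotonicity and covariance bound]\label{lem:monotone}
Let $u,v\in L^2$ be nonnegative with masses at most $m$, and let
$\zeta,\zeta'\in(0,1]$. There are $c,C>0$, depending only on $m$, such that
\begin{equation}\label{eq:monotone}
\begin{aligned}
 &\bigl\langle u-v,\log(u+\zeta)-\log(v+\zeta')\bigr\rangle
 -\tfrac12\|\cB_\zeta(u)-\cB_{\zeta'}(v)\|_{\HS}^2\\
 &\qquad\geq c\|u-v\|_1^4-C\bigl|\sqrt\zeta-\sqrt{\zeta'}\bigr|
 \bigl(1+\|\log(u+\zeta)\|_1+\|\log(v+\zeta')\|_1\bigr).
\end{aligned}
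\end{equation}
Moreover,
\begin{equation}\label{eq:op}
 \|\cB_\zeta(u)\|_{\op}^2\leq\frac{16\,\cH(u)}{\log K}.
\end{equation}
\end{lemma}

\begin{proof}
For $a,b>0$ set $z=(\sqrt a-\sqrt b)/(\sqrt a+\sqrt b)$, so that
$\log(a/b)=4\operatorname{artanh}z$. Then
\[
 (a-b)\log\frac ab-4(\sqrt a-\sqrt b)^2
 =4(a-b)(\operatorname{artanh}z-z)\geq\frac43(a-b)z^3
 \geq\frac{(a-b)^4}{6(a+b)^3}.
\]
Apply this with $a=u+\zeta$ and $b=v+\zeta'$. By H\"older's inequality, the
integral of the right-hand side is at least
$\|a-b\|_1^4/(6\|a+b\|_1^3)$. Now
$u-v=a-b-(\zeta-\zeta')$ and
$\sigma_\zeta(u)-\sigma_{\zeta'}(v)=\sqrt a-\sqrt b-(\sqrt\zeta-\sqrt{\zeta'})$.
Since $|\zeta-\zeta'|\leq2|\sqrt\zeta-\sqrt{\zeta'}|$, the two shifts cost at
most the last term in \eqref{eq:monotone}. Together with \eqref{eq:HS}, this
proves \eqref{eq:monotone}.

For $|h|=1$ the field $\xi=\sum_kh^ke_k$ satisfies $\|\xi\|_2=1$ and
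$\|\xi\|_\infty^2\leq F_K$. Splitting at the level $u=K$, we get
\[
 \|\cB_\zeta(u)h\|_{-1}^2\leq\frac8{F_K}\int u|\xi|^2
 \leq\frac{8K}{F_K}+8\int_{\{u>K\}}u\leq\frac{16\,\cH(u)}{\log K}.\qedhere
\]
\end{proof}

\section{Energy estimates and construction for arbitrary mass}
\label{sec:construction}

\subsection{The rescaled equations}

From now on we use the time $s=\kappa t$ and the Brownian motion
$W(s)=\sqrt\kappa\,W_K(s/\kappa)$. Set
\[
 \nu=\kappa^{-1},\qquad \varphi(r)=\nu r+\log(r+\zeta),\qquad
 \theta_L(\rho)=\min\bigl\{1,(L+1-\|\rho\|_{-1})_+\bigr\},\qquad
 \theta_\infty=1 .
\]
Equation \eqref{eq:dk-reg} becomes the case $L=\infty$ of
\begin{equation}\label{eq:cut}
 \dd\rho=\bigl[\Delta\varphi(\rho)
 -\nu\theta_L(\rho)\diver\bigl(\rho(V_\eta*\rho)\bigr)\bigr]\dd s
 +\cB_\zeta(\rho)\dd W .
\end{equation}
We also need the \emph{relaxed equation}
\begin{equation}\label{eq:relaxed}
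 \dd u=\bigl[\Delta\varphi(u)+\mu(f-u)\bigr]\dd s+\cB_\zeta(u)\dd W,
\end{equation}
where $\mu>0$ and $f=f(s,x)\geq0$ is deterministic, measurable and bounded.

\begin{lemma}[Regularized equations]\label{lem:reg}
For every nonnegative initial value in $L^2(\Omega;L^2)$ with deterministic
mass, each of \eqref{eq:cut} and \eqref{eq:relaxed} has a unique solution
that belongs to $L^2(\Omega;C(I;L^2))\cap L^2(\Omega\times I;H^1)$ on compact
time intervals $I$. The solutions are nonnegative.

Equation \eqref{eq:cut} conserves mass, and its solutions for two values of
$L$ agree until $\|\rho\|_{-1}$ reaches the smaller value. Equation
\eqref{eq:relaxed} has the Markov property, and the mass of its solution
satisfies $\dot m=\mu(\int f-m)$. If $u$ and $v$ solve \eqref{eq:relaxed} with
data $f$ and $\bar f$, then, for smooth $\psi\geq0$ and $R\geq0$,
\begin{align}
 \Bigl(\frac{\mathrm d}{\mathrm ds}+\mu\Bigr)\E\int(u-v)_+\psi
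 &\leq\mu\int(f-\bar f)_+\psi
 +\E\int\bigl(\varphi(u)-\varphi(v)\bigr)_+\Delta\psi,
 \label{eq:kato}\\
 \frac{\mathrm d}{\mathrm ds}\E\|(u-R)_+\|_2^2
 &\leq32\pi^2K^2\,\E\int_{\{u>R\}}u+2\mu\,\E\int(u-R)_+(f-u),
 \label{eq:truncated-L2}
\end{align}
in the time-integrated sense.
\end{lemma}

The proof is in Appendix~\ref{app:reg}. All drifts in these equations are
square integrable with values in $H^{-1}$, so the Hilbert-space It\^o formula
applies. We use it in the following form. If $w$ has zero spatial mean and
$\dd w=(\Delta\phi+b)\dd s+\mathcal C\dd W$, then
\begin{equation}\label{eq:ito}
 \tfrac12\dd\|w\|_{-1}^2
 =\bigl[-\langle\phi,w\rangle+\langle b,w\rangle_{-1}
 +\tfrac12\|\mathcal C\|_{\HS}^2\bigr]\dd s
 +\langle w,\mathcal C\dd W\rangle_{-1}.
\end{equation}
In our applications $\|\mathcal C\|_{\HS}$ is bounded by \eqref{eq:HS}, so the
last term is a martingale.

\subsection{The Coulomb energy}

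\begin{proposition}[Energy estimate and exit probability]\label{prop:energy}
Let $L<\infty$, and let $\rho$ solve \eqref{eq:cut} with
$\rho(0)=e^{\eta\Delta}\rho_0$. There are $C_M$, depending only on $M$, and
$C_L$, depending only on $L$, $M$ and $\lambda_V$, such that
\begin{equation}\label{eq:energy}
 \dd\|\rho\|_{-1}^2
 +\bigl[\cH(\rho)+M\|\log(\rho+\zeta)\|_1+\nu\|\rho\|_2^2\bigr]\dd s
 \leq(C_M+\nu C_L)\dd s+2\dd\cM,
\end{equation}
where $\cM$ is a martingale. Suppose that $\nu C_L\leq1$. Then there are $C$
and $Z_*$, depending only on $M$ and $\|\rho_0\|_{-1}$, such that, for all
$s,S\geq0$,
\begin{equation}\label{eq:uniform-energy}
 \E\|\rho_s\|_{-1}^2\leq C,\qquad \E\int_s^{s+S}\cH(\rho_r)\dd r\leq C(1+S).
\end{equation}
If moreover $p:=\frac1{64}\log K\geq2$, then, for every $\ell>0$,
\begin{equation}\label{eq:exit}
 \Pp\Bigl(\sup_{s\leq S}\|\rho_s\|_{-1}\geq\ell\Bigr)
 \leq(1+CpS)\Bigl(\frac{Z_*}{1+\ell^2}\Bigr)^p .
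\end{equation}
\end{proposition}

\begin{proof}
Apply \eqref{eq:ito} to $w=\rho-M$. The drift of $\frac12\|\rho\|_{-1}^2$ is
\[
 -\int(\rho-M)\log(\rho+\zeta)-\nu\bigl(\|\rho\|_2^2-M^2\bigr)
 +\nu\theta_L(\rho)\langle\rho\,V_\eta*\rho,\nabla G*\rho\rangle
 +\tfrac12\|\cB_\zeta(\rho)\|_{\HS}^2 .
\]
We bound the first term by \eqref{eq:entropy-coercive} and the last by
\eqref{eq:HS}. The third vanishes unless $\|\rho\|_{-1}\leq L+1$, and then we
use \eqref{eq:coulomb-small} with $u=M$ and $\delta=1/2$. This proves
\eqref{eq:energy}.

Let $\nu C_L\leq1$, and put $C_1=C_M+1$ and $Z=1+\|\rho\|_{-1}^2$. By
\eqref{eq:entropy-energy}, $Z\leq C_2\cH(\rho)$ with $C_2=C_2(M)$. By
\eqref{eq:energy} and \eqref{eq:op},
\[
 \dd Z\leq\bigl(C_1-\cH(\rho)\bigr)\dd s+2\dd\cM,\qquad
 \dd\langle\cM\rangle\leq\frac{16\,\cH(\rho)}{\log K}\,Z\dd s .
\]
Taking expectations and using Gr\"onwall's lemma gives
\eqref{eq:uniform-energy}. By It\^o's formula, the drift of $Z^p$ is at most
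\[
 pZ^{p-1}\Bigl(C_1-\cH(\rho)+\frac{32p}{\log K}\cH(\rho)\Bigr)
 \leq pZ^{p-1}\Bigl(C_1-\frac Z{2C_2}\Bigr)\leq C_1pZ_*^p,
\]
where $Z_*=\max\{2C_1C_2,\,1+\|\rho_0\|_{-1}^2\}$. Stop when $\|\rho\|_{-1}$
reaches $\ell$ and apply Markov's inequality to obtain \eqref{eq:exit}.
\end{proof}

\subsection{Removal of the regularization}

\begin{proposition}[Convergence at fixed cutoff]\label{prop:cauchy}
Fix $\nu$, $K$ and $L<\infty$. As $(\zeta,\eta)\to0$, the solutions of
\eqref{eq:cut} converge in probability to a process $\rho^{[L]}$ in
$C([0,S];H^{-1})\cap L^2((0,S)\times\T^2)$, for every $S$. The limit does not
change if $e^{\eta\Delta}\rho_0$ is replaced by other nonnegative $L^2$ data
of mass $M$ that converge to $\rho_0$ in $H^{-1}$.
\end{proposition}

\begin{proof}
Let $\rho^1,\rho^2$ be the solutions with parameters $(\zeta_i,\eta_i)$. Write
$w=\rho^1-\rho^2$, $\theta_i=\theta_L(\rho^i)$, $V_i=V_{\eta_i}$, and
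$X=1+\|\rho^1\|_2^2+\|\rho^2\|_2^2$. The difference of the Coulomb fluxes is
\[
 (\theta_1-\theta_2)\rho^1\,V_1*\rho^1+\theta_2\,w\,V_1*\rho^1
 +\theta_2\,\rho^2\,V_1*w+\theta_2\,\rho^2\,(V_1-V_2)*\rho^2 .
\]
We have $|\theta_1-\theta_2|\leq\|w\|_{-1}$. By \eqref{eq:L4},
$\|V_1*\rho^1\|_4\leq CX^{1/4}$ and
$\|V_1*w\|_4^2+\|\nabla G*w\|_4^2\leq C\|w\|_{-1}\|w\|_2$. The pairings of the
first three terms with $\nabla G*w$ are therefore bounded by
\[
 C\bigl(X\|w\|_{-1}^2\bigr)^{\gamma}\bigl(\|w\|_2^2\bigr)^{1-\gamma},
 \qquad\gamma=\tfrac34,\ \tfrac14,\ \tfrac12,
\]
respectively. Their sum is at most $\frac12\|w\|_2^2+CX\|w\|_{-1}^2$. The
fourth term is covered by \eqref{eq:coulomb-kernel}. With \eqref{eq:ito} and
\eqref{eq:monotone} we obtain, for every $\delta\in(0,1)$,
\[
 \dd\|w\|_{-1}^2+\nu\|w\|_2^2\dd s
 \leq\bigl(C_3X\|w\|_{-1}^2+\cR\bigr)\dd s+\dd\cM,
\]
where $\cM$ is a martingale and
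\[
 \cR=2\nu\bigl(\delta+C_\delta|\eta_1-\eta_2|\bigr)X
 +C\bigl|\sqrt{\zeta_1}-\sqrt{\zeta_2}\bigr|
 \Bigl(1+\sum_{i=1}^2\|\log(\rho^i+\zeta_i)\|_1\Bigr).
\]
By \eqref{eq:energy}, both $X$ and the logarithms are bounded in
$L^1(\Omega\times(0,S))$, uniformly in the regularization. Hence
$\limsup\E\int_0^S\cR\leq C\delta$ as $(\zeta_i,\eta_i)\to0$.

Let $\Xi_s=\exp(-C_3\int_0^sX)$. For every stopping time $\tau\leq S$,
\[
 \E\Bigl[\Xi_\tau\|w_\tau\|_{-1}^2+\nu\int_0^\tau\Xi\|w\|_2^2\Bigr]
 \leq\|w_0\|_{-1}^2+\E\int_0^S\cR .
\]
Take for $\tau$ the first time at which the bracket reaches a given level.
Since $\delta$ is arbitrary, the supremum of the bracket over $[0,S]$ tends to
zero in probability. As $\Xi_S^{-1}$ is bounded in probability, the solutions
form a Cauchy family.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:maximal}]
For integers $L>\|\rho_0\|_{-1}$ let
$\tau_L=\inf\{s:\|\rho^{[L]}_s\|_{-1}\geq L\}$. On $\{S<\tau_L\}$, outside an
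event of vanishing probability, the approximations of $\rho^{[L]}$ stay below
the level $L$ on $[0,S]$. By Lemma~\ref{lem:reg} they then coincide with the
solutions of \eqref{eq:cut} for every larger cutoff, including $\infty$. Thus
$\rho^{[L+1]}=\rho^{[L]}$ on $[0,\tau_L]$, and $\tau_L$ increases with $L$.
Define
\[
 \tau^K=\kappa^{-1}\lim_{L\to\infty}\tau_L,\qquad
 \rho^K(t)=\rho^{[L]}_{\kappa t}\quad\text{for }\kappa t\leq\tau_L .
\]
Assertions (i) and (ii) follow.

Under \eqref{eq:subcritical}, the kinetic solution is the limit in
probability, in space--time $L^1$, of the same approximations
\cite[Section~5.2 and Appendix~A]{Ji26}. (The additional truncation of
$\sigma_\zeta$ at large densities allowed there is removed first, at fixed
$\zeta$ and $\eta$.) It therefore agrees with $\rho^K$ before $\tau^K$. Its
entropy is almost surely bounded on bounded time intervals
\cite[Theorem~1.1]{Ji26}. By \eqref{eq:entropy-energy} and (i),
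$\tau^K=\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:suppression}]
The constant $Z_*$ does not depend on $L$. Choose an integer $L$ such that
\[
 \frac1{64}\log\frac{1+(L-1)^2}{Z_*}\geq2A+4,
\]
and put $\kappa_0=C_L$. Apply \eqref{eq:exit} with $\ell=L-1$ and
$S=\kappa K^A\leq K^{A+3}$, and pass to the limit by
Proposition~\ref{prop:cauchy}. For large $K$ this gives
\begin{equation}\label{eq:tauL}
 \Pp(\tau_L\leq\kappa K^A)\leq(1+CK^{A+3}\log K)K^{-2A-4}\leq K^{-A}.
\end{equation}
Before $\tau_L$ the norm of the solution is less than $L$.
\end{proof}

\section{The relaxed equation: construction and concentration}
\label{sec:relaxed}

Extend $W$ to negative times by an independent Brownian motion, and let
$\cF_s$ be generated by the increments before time $s$. Fix
$0<a_-\leq1\leq a_+<\infty$. A \emph{profile} is a deterministic measurable
function $f\colon\R\times\T^2\to[a_-,a_+]$. We collect the parameters of
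\eqref{eq:relaxed} in $\bp=(\mu,\nu,\zeta)$, assume $\nu,\zeta\leq1$, and set
\[
 \bp_b=(b\mu,b\nu,\zeta/b),\qquad b>0 .
\]
In this section constants depend only on $a_\pm$. In particular, they do not
depend on $K$ or $\bp$.

\subsection{Solutions on the whole time axis}

\begin{proposition}[Entire solutions]\label{prop:entire}
For every profile $f$ there is an adapted solution $u^f=u^{f,\bp}$ of
\eqref{eq:relaxed} on $\R$, with deterministic mass
$\mu\int_{-\infty}^se^{-\mu(s-r)}\int f_r\dd r$ and the following properties.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.2em]
\item If $f\leq\bar f$, then $u^{f,\bp}\leq u^{\bar f,\bp}$.
\item The solutions $u^{a,\bp}$ with constant profiles are stationary in
$(s,x)$, jointly for different $a$ and $\bp$. In particular,
$a_-\leq\E u^f\leq a_+$ and $\E u^a=a$.
\item The fields $u^{ba,\bp}_0$ and $b\,u^{a,\bp_b}_0$ have the same law.
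\item For every $s$,
\begin{gather}
 \E\cH(u^f_s)+\nu\E\|u^f_s\|_2^2
 +\bigl\|\E|\log(u^f_s+\zeta)|\bigr\|_\infty\leq C,\label{eq:entire-bounds}\\
 \E\|u^f_s\|_2^2\leq C\Bigl(1+\frac1\mu\Bigr)\frac{K^2}{\log K}.
 \label{eq:entire-L2}
\end{gather}
\end{enumerate}
\end{proposition}

\begin{proof}
With $\psi=1$, inequality \eqref{eq:kato} gives the comparison principle and
contraction in $L^1$. Let $u^{(n)}$ be the solution that starts from zero at
time $-n$, for real $n$. By comparison, $u^{(n)}_s$ increases with $n$. By
\eqref{eq:truncated-L2} with $R=0$,
\[
 \frac{\mathrm d}{\mathrm ds}\E\|u^{(n)}\|_2^2
 \leq32\pi^2K^2a_++\mu a_+^2-\mu\E\|u^{(n)}\|_2^2 .
\]
Hence $u^f_s=\lim_nu^{(n)}_s$ exists in $L^2(\Omega;L^2)$. By $L^1$
contraction it agrees, for $s\geq r$, with the solution that starts from
$u^f_r$ at time $r$. The construction preserves order and commutes with
translations of the noise in space and time. This gives (i) and (ii).

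We have $\sigma_\zeta(br)=\sqrt b\,\sigma_{\zeta/b}(r)$ and
$\log(br+\zeta)=\log b+\log(r+\zeta/b)$. Thus, if $u$ solves
\eqref{eq:relaxed} with data $(ba,\bp)$, then $s\mapsto b^{-1}u(bs)$ solves it
with data $(a,\bp_b)$ and the Brownian motion $b^{-1/2}W(b\,\cdot)$. This
proves (iii).

Since $u^{a_-}\leq u^f\leq u^{a_+}$, it suffices to prove (iv) for $u=u^a$
with $a=a_\pm$. By \eqref{eq:ito} for $w=u-a$ and stationarity,
\begin{equation}\label{eq:stationary-balance}
 \E\int(u-a)\log(u+\zeta)+\nu\E\|u-a\|_2^2+\mu\E\|u\|_{-1}^2
 =\tfrac12\E\|\cB_\zeta(u)\|_{\HS}^2\leq4a .
\end{equation}
Now \eqref{eq:entropy-coercive} and spatial stationarity give
\eqref{eq:entire-bounds}. For $R=\max\{K,a_+\}$, stationarity and
\eqref{eq:truncated-L2} give
\[
 2\mu\,\E\|(u-R)_+\|_2^2\leq32\pi^2K^2\,\frac{\E\cH(u)}{\log K}.
\]
Since $u^2\leq2Ru+4(u-R)_+^2$, this proves \eqref{eq:entire-L2}.
\end{proof}

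\subsection{A law of large numbers}

For a random field $u$ we write $\tilde u=u-\E u$.

\begin{proposition}[Concentration]\label{prop:concentration}
For every profile $f$, every $s$ and every $K\geq16$,
\[
 \E\|\tilde u^f_s\|_{-1}^2\leq\frac{C(1+\mu^{-1})}{\log\log K}.
\]
\end{proposition}

\begin{proof}
Write $u=u^f$. We first show that every function $\Psi$ on $H^{-1}$ with
$|\Psi(\xi)-\Psi(\xi')|\leq\|\xi-\xi'\|_{-1}$ satisfies
\begin{equation}\label{eq:variance}
 \Var\Psi(u_s)\leq\frac C{\mu\log K}.
\end{equation}
Let $U_{r,s}\xi$ be the solution at time $s$ that starts at time $r$ from a
deterministic nonnegative $\xi\in L^2$ with the mass of $u_r$. By
\eqref{eq:ito} and \eqref{eq:monotone},
\[
 \E\|U_{r,s}\xi-U_{r,s}\xi'\|_{-1}^2\leq e^{-2\mu(s-r)}\|\xi-\xi'\|_{-1}^2 .
\]
So $\Psi_r(\xi)=\E\Psi(U_{r,s}\xi)$ is $e^{-\mu(s-r)}$-Lipschitz for
$\|\cdot\|_{-1}$. We extend it to $H^{-1}$ with the same Lipschitz constant.
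By the Markov property, $\Psi_r(u_r)=\E[\Psi(u_s)\mid\cF_r]$. For a partition
$r_0<\dots<r_n=s$ with constant step $h$, it follows that
\[
 \Var\Psi(u_s)=\Var\Psi_{r_0}(u_{r_0})
 +\sum_i\E\Var\bigl(\Psi_{r_{i+1}}(u_{r_{i+1}})\mid\cF_{r_i}\bigr).
\]
Define $R_i$ by
$u_{r_{i+1}}=u_{r_i}+\cB_\zeta(u_{r_i})(W_{r_{i+1}}-W_{r_i})+R_i$. Apply the
Gaussian Poincar\'e inequality to the Brownian increment, conditionally on
$\cF_{r_i}$. The $i$th term of the sum is then at most
\[
 2h\,e^{-2\mu(s-r_{i+1})}\,\E\|\cB_\zeta(u_{r_i})\|_{\op}^2
 +2\,\E\|R_i\|_{-1}^2 .
\]
By \eqref{eq:op} and \eqref{eq:entire-bounds},
$\E\|\cB_\zeta(u_{r_i})\|_{\op}^2\leq C/\log K$. Let $b$ be the drift in
\eqref{eq:relaxed}. By \eqref{eq:HS} and
$|\sigma_\zeta(x)-\sigma_\zeta(y)|^2\leq|x-y|$,
\[
 \sum_i\E\|R_i\|_{-1}^2\leq2h\,\E\int_{r_0}^s\|b_r\|_{-1}^2\dd r
 +16\sum_i\int_{r_i}^{r_{i+1}}\E\|u_r-u_{r_i}\|_1\dd r .
\]
At fixed $K$ and $\bp$, this tends to zero with $h$. Finally,
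$\Var\Psi_{r_0}(u_{r_0})\leq e^{-2\mu(s-r_0)}\E\|u_{r_0}\|_{-1}^2
\leq Ce^{-2\mu(s-r_0)}$. Letting $h\to0$ and then $r_0\to-\infty$ proves
\eqref{eq:variance}.

Apply \eqref{eq:variance} to the coordinates of $u_s$ in the Fourier basis,
normalized in $H^{-1}$. This gives
$\E\|P_n\tilde u_s\|_{-1}^2\leq Cn^2/(\mu\log K)$. For the high frequencies we
use \eqref{eq:entropy-energy} and \eqref{eq:entire-bounds}. Thus
\[
 \E\|\tilde u_s\|_{-1}\leq\frac{Cn}{\sqrt{\mu\log K}}+\frac C{\sqrt{\log n}} .
\]
Choose $n=\lceil(\log K)^{1/4}\rceil$. To pass from the first moment to the
second, apply \eqref{eq:variance} to $\Psi(\xi)=\|\xi-\E u_s\|_{-1}$.
\end{proof}

\subsection{Monotonicity of the averaged flux}

The next estimate transfers \eqref{eq:monotone} from the random fields to
their expectations.

\begin{proposition}[Averaged monotonicity]\label{prop:averaged}
Let $u=u^{f,\bp}$ and $v=u^{\bar f,\bar\bp}$, where
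$\bar\bp=(\bar\mu,\bar\nu,\bar\zeta)$, and let
$\bar\varphi(r)=\bar\nu r+\log(r+\bar\zeta)$. For almost every $s$,
\begin{equation}\label{eq:averaged}
 \bigl\langle\E u-\E v,\E\varphi(u)-\E\bar\varphi(v)\bigr\rangle
 \geq\frac12\frac{\mathrm d}{\mathrm ds}\E\|\tilde u-\tilde v\|_{-1}^2
 +c\,\E\|u-v\|_1^4-\mathcal E,
\end{equation}
where
\[
 \mathcal E=C\bigl|\sqrt\zeta-\sqrt{\bar\zeta}\bigr|
 +2|\nu-\bar\nu|\,\E\bigl(\|u\|_2^2+\|v\|_2^2\bigr)
 +2(\mu+\bar\mu)\,\E\bigl(\|\tilde u\|_{-1}^2+\|\tilde v\|_{-1}^2\bigr).
\]
\end{proposition}

\begin{proof}
The masses are deterministic, so $w=\tilde u-\tilde v$ has zero spatial mean.
The profile drops out of the equation for the centered field:
\[
 \dd\tilde u=\bigl[\Delta\bigl(\varphi(u)-\E\varphi(u)\bigr)-\mu\tilde u\bigr]
 \dd s+\cB_\zeta(u)\dd W .
\]
By \eqref{eq:ito},
\begin{align*}
 \frac12\frac{\mathrm d}{\mathrm ds}\E\|w\|_{-1}^2
 ={}&\bigl\langle\E u-\E v,\E\varphi(u)-\E\bar\varphi(v)\bigr\rangle
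 -\E\bigl\langle u-v,\varphi(u)-\bar\varphi(v)\bigr\rangle\\
 &+\tfrac12\E\|\cB_\zeta(u)-\cB_{\bar\zeta}(v)\|_{\HS}^2
 -\E\langle\mu\tilde u-\bar\mu\tilde v,w\rangle_{-1}.
\end{align*}
The viscous part satisfies
$\langle u-v,\nu u-\bar\nu v\rangle\geq(\nu-\bar\nu)\langle u-v,v\rangle$. We
bound the logarithmic part and the noise by \eqref{eq:monotone} and
\eqref{eq:entire-bounds}, and the last term by the Cauchy--Schwarz inequality.
\end{proof}

\section{Local equilibrium and the effective flux}\label{sec:flux}

In this section $K\to\infty$, and $\nu=\nu_K$, $\zeta=\zeta_K$ satisfy
\begin{equation}\label{eq:regime}
 \zeta\longrightarrow0,\qquad \frac{\nu K^2}{\log K}\longrightarrow0 .
\end{equation}
The second condition is equivalent to $\varepsilon\log K\to\infty$. Let
$\bp=(\mu,\nu,\zeta)$ and $\bar\bp=(\bar\mu,\nu,\zeta)_b$, with $\mu$,
$\bar\mu$ and $b$ fixed. By \eqref{eq:entire-L2} and
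Proposition~\ref{prop:concentration}, the error in \eqref{eq:averaged}
satisfies
\begin{equation}\label{eq:error}
 \mathcal E=o(1).
\end{equation}
The condition on $\nu$ is what allows us to change the viscosity by a constant
factor, as the scaling in Proposition~\ref{prop:entire}(iii) requires.

\subsection{Constant profiles}

For $\delta\in(0,1)$ we split the logarithm into two nondecreasing functions:
\[
 \log r=\ell_\delta(r)+n_\delta(r),\qquad
 \ell_\delta(r)=\log\max\{r,\delta\},\qquad
 n_\delta(r)=\min\{\log(r/\delta),0\}.
\]
The first is $\delta^{-1}$-Lipschitz. The second is the contribution of the
near-vacuum region. We do not know that it is small in mean, but part (ii)
below shows that it hardly depends on the profile.

\begin{lemma}[The effective flux]\label{lem:flux}
Fix $\mu>0$, and let $\Phi_K(a)=\E\int\log(u^{a,\bp}+\zeta)$.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.2em]
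\item $\Phi_K(a)-\Phi_K(1)\to\log a$, locally uniformly in $a>0$.
\item With a constant that depends only on $a_\pm$,
\[
 \limsup_{K\to\infty}\E\int
 \bigl[n_\delta(u^{a_+,\bp}+\zeta)-n_\delta(u^{a_-,\bp}+\zeta)\bigr]
 \leq\frac C{\log(1/\delta)} .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $a,a',b>0$, enlarging $[a_-,a_+]$ if necessary for part (i). By
Proposition~\ref{prop:entire}(iii),
\[
 \E\int\log(u^{a',\bp_b}+\zeta/b)=\Phi_K(ba')-\log b .
\]
Apply \eqref{eq:averaged} to $u^{a,\bp}$ and $u^{a',\bp_b}$. The time
derivative vanishes by joint stationarity, and the viscous parts of the mean
fluxes are $o(1)$. By \eqref{eq:error},
\begin{equation}\label{eq:two-states}
 (a-a')\bigl(\Phi_K(a)-\Phi_K(ba')+\log b\bigr)
 \geq c\,\E\|u^{a,\bp}-u^{a',\bp_b}\|_1^4-o(1).
\end{equation}
Given $d>0$, take $a'<a$ and $b=d/a'$. Then
$\liminf_K(\Phi_K(a)-\Phi_K(d))\geq\log(a'/d)$. Let $a'\uparrow a$, and then
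exchange the roles of $a$ and $d$. This gives
$\Phi_K(a)-\Phi_K(d)\to\log(a/d)$. The convergence is locally uniform because
$\Phi_K$ is nondecreasing. This proves (i).

For (ii) let $b=a_+/a_-$ and $U=u^{a_-,\bp}+\zeta$. With $a=a'=a_-$,
inequality \eqref{eq:two-states} shows that
$\E\|u^{a_-,\bp}-u^{a_-,\bp_b}\|_1\to0$. By scaling and the Lipschitz
continuity of $\ell_\delta$,
\[
 \E\int\ell_\delta(u^{a_+,\bp}+\zeta)
 =\E\int\ell_\delta(b\,u^{a_-,\bp_b}+\zeta)
 =\E\int\ell_\delta(bU)+o(1).
\]
By (i), the expectation in (ii) therefore equals
\[
 \log b-\E\int\bigl[\ell_\delta(bU)-\ell_\delta(U)\bigr]+o(1)
 \leq\log b\;\E|\{U<\delta\}|+o(1).
\]
By \eqref{eq:entire-bounds}, $\E|\{U<\delta\}|\leq C/\log(1/\delta)$.
\end{proof}

\begin{remark}[Small-scale oscillations]\label{rem:oscillations}
For $u=u^{a,\bp}$, the right-hand side of \eqref{eq:stationary-balance} is
\[
 4\,\E\|\sigma_\zeta(u)\|_2^2-\frac4{F_K}\E\|P_K\sigma_\zeta(u)\|_2^2
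 \longrightarrow4a .
\]
The second and third terms on its left-hand side tend to zero. Hence
$\E\int(u-a)\log(u+\zeta)\to4a$, although $u\to a$ in $H^{-1}$.
\end{remark}

\subsection{Varying profiles}

When the relaxation rate is large, the solution with a Lipschitz profile is
close in $L^1$, near each point, to a solution with constant profile.

\begin{proposition}[Local equilibrium]\label{prop:local}
Let $\bar g$ be a profile that is Lipschitz on $\R\times\T^2$. Let
$\Lambda\geq64$ and $v=u^{\bar g,(\Lambda,\nu,\zeta)}$, and let
$c_K=\Phi_K(1)$ be the constant of Lemma~\ref{lem:flux} for $\mu=\Lambda$.
Then
\[
 \|\E v_s-\bar g_s\|_1+\|\E\varphi(v_s)-c_K-\log\bar g_s\|_1
 \leq\frac C{\log\Lambda}+o(1),
\]
where $C$ depends only on $a_\pm$ and the Lipschitz constant of $\bar g$.
\end{proposition}

\begin{proof}
Fix $(s_0,x_0)$, and put $a=\bar g(s_0,x_0)$ and
$u=u^{a,(\Lambda,\nu,\zeta)}$. Let $r=\Lambda^{-1/3}$, and let
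$\psi=\psi_r(\cdot-x_0)$, where $\psi_r$ is a smooth probability density
supported in $B_r$ with $\|\Delta\psi_r\|_1\leq Cr^{-2}$. By
\eqref{eq:entire-bounds}, $\E|\varphi(v)|+\E|\varphi(u)|\leq C$ almost
everywhere. Adding \eqref{eq:kato} for the pairs $(u,v)$ and $(v,u)$ gives
\[
 \Bigl(\frac{\mathrm d}{\mathrm ds}+\Lambda\Bigr)\E\int|v-u|\psi
 \leq C\Lambda\bigl(r+|s-s_0|\bigr)+Cr^{-2}.
\]
The expectation on the left is bounded on $\R$, so we may integrate from
$-\infty$. At time $s_0$ we obtain
\begin{equation}\label{eq:local-L1}
 \E\int|v-u|\psi\leq C\bigl(r+\Lambda^{-1}+\Lambda^{-1}r^{-2}\bigr)
 \leq C\Lambda^{-1/3}.
\end{equation}
Both $u$ and $v$ lie between $u^{a_-}$ and $u^{a_+}$. Therefore
\[
 |\log(v+\zeta)-\log(u+\zeta)|
 \leq\delta^{-1}|v-u|+n_\delta(u^{a_+}+\zeta)-n_\delta(u^{a_-}+\zeta).
\]
Take $\delta=\Lambda^{-1/6}$, multiply by $\psi$, and integrate. By
\eqref{eq:local-L1}, spatial stationarity and Lemma~\ref{lem:flux}(ii),
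\[
 \int\bigl(|\E v-a|+|\E\log(v+\zeta)-\Phi_K(a)|\bigr)\psi
 \leq\frac C{\log\Lambda}+o(1)
\]
at time $s_0$. On the support of $\psi$ we have $|a-\bar g_{s_0}|\leq Cr$, and
Lemma~\ref{lem:flux}(i) gives
$|\Phi_K(a)-c_K-\log\bar g_{s_0}|\leq Cr+o(1)$. Also $\nu\E v=o(1)$. All the
errors are uniform in $(s_0,x_0)$. Integration over $x_0$ completes the proof.
\end{proof}

\begin{proposition}[Hydrodynamic limit of the relaxed equation]
\label{prop:hydro}
Fix $\mu>0$. Let $f$ and $\bar g$ be profiles such that $\bar g$ is Lipschitz
and has mass $M$ at all times, and suppose that
\begin{equation}\label{eq:relaxed-limit}
 \partial_s\bar g=\Delta\log\bar g+\mu(f-\bar g)
 \qquad\text{on }\R\times\T^2 .
\end{equation}
Then $\E\|u^{f,\bp}_s-\bar g_s\|_{-1}^2=o(1)$.
\end{proposition}

\begin{proof}
Let $u=u^{f,\bp}$, and let $v$ and $c_K$ be as in
Proposition~\ref{prop:local}. Put
\[
 e=\E u-\bar g,\qquad \phi=\E\varphi(u),\qquad \bar\phi=\E\varphi(v).
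\]
By Proposition~\ref{prop:entire}, these three functions are bounded, uniformly
in $K$ and $\Lambda$. By \eqref{eq:relaxed-limit}, $f$ has mass $M$, so $e$
has zero mean. It solves $\partial_se=\Delta(\phi-\log\bar g)-\mu e$, and
hence
\[
 \frac12\frac{\mathrm d}{\mathrm ds}\|e\|_{-1}^2+\mu\|e\|_{-1}^2
 =-\langle e,\phi-c_K-\log\bar g\rangle .
\]
We use $v$ as a test function by writing
\[
 \langle e,\phi-c_K-\log\bar g\rangle
 =\langle\E u-\E v,\phi-\bar\phi\rangle
 +\langle\E v-\bar g,\phi-\bar\phi\rangle
 +\langle e,\bar\phi-c_K-\log\bar g\rangle .
\]
By Proposition~\ref{prop:local}, the last two terms are at most
$C/\log\Lambda+o(1)$ in absolute value. The first is bounded from below by
\eqref{eq:averaged} and \eqref{eq:error}. Moreover,
$\E\|\tilde u-\tilde v\|_{-1}^2=o(1)$ by
Proposition~\ref{prop:concentration}. The function
$z=\|e\|_{-1}^2+\E\|\tilde u-\tilde v\|_{-1}^2$ thus satisfies
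\[
 \frac12\dot z+\mu z\leq\frac C{\log\Lambda}+o(1).
\]
It is bounded on $\R$, so
\[
 \limsup_{K\to\infty}\ \sup_s\|e_s\|_{-1}^2\leq\frac C{\mu\log\Lambda}.
\]
The left-hand side does not depend on $\Lambda$, so it is zero. Finally,
$\E\|u-\bar g\|_{-1}^2=\|e\|_{-1}^2+\E\|\tilde u\|_{-1}^2$, and the last term
is $o(1)$.
\end{proof}

\section{Comparison and the white-noise limit}\label{sec:limit}

We now assume that $\varepsilon$ is bounded and $\varepsilon K^2\to\infty$, so
that $\nu\to0$ and $\kappa\leq K^3$ for large $K$. Fix $A$, and take $L$ from
the proof of Theorem~\ref{thm:suppression}. By Proposition~\ref{prop:cauchy},
for each $K$ we can choose $\zeta,\eta\leq1/K$ such that the solution $\rho$
of \eqref{eq:cut} is within $1/K$ of $\rho^{[L]}$ in
$C([0,\kappa K^A];H^{-1})$, with probability at least $1-1/K$. By
\eqref{eq:tauL},
\begin{equation}\label{eq:reduction}
 \Pp\Bigl(\sup_{t\leq K^A}\|\rho^K(t)-\rho_{\kappa t}\|_{-1}>K^{-1}\Bigr)
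 \longrightarrow0 .
\end{equation}
It therefore suffices to study this process $\rho$. For large $K$ we have
$\nu C_L\leq1$, so \eqref{eq:uniform-energy} holds.

\subsection{Comparison with the relaxed equation}

\begin{lemma}[Comparison]\label{lem:comparison}
Fix $\mu>0$ and a profile $f$ of mass $M$. Let $u=u^{f,(\mu,\nu,\zeta)}$ and
$w=\rho-u$. Then $\E\|w_s\|_{-1}^2\leq C$ for $s\geq0$, and
\begin{equation}\label{eq:comparison}
 \dd\|w\|_{-1}^2+c\|w\|_1^4\dd s\leq\cR\dd s+\dd\cM,
\end{equation}
where $\cM$ is a martingale, $\cR\geq0$, and
\begin{equation}\label{eq:comparison-error}
 \E\cR_s\leq C\mu\bigl(\E\|u_s-f_s\|_{-1}^2\bigr)^{1/2}+o(1).
\end{equation}
\end{lemma}

\begin{proof}
The first assertion follows from \eqref{eq:uniform-energy},
\eqref{eq:entropy-energy} and \eqref{eq:entire-bounds}. The two equations have
the same $\nu$ and $\zeta$, and $w$ has zero mean. By \eqref{eq:ito} and
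\eqref{eq:monotone}, the drift of $\frac12\|w\|_{-1}^2$ is at most
\[
 -c\|w\|_1^4-\nu\|w\|_2^2
 +\nu\theta_L(\rho)\langle\rho\,V_\eta*\rho,\nabla G*w\rangle
 +\mu\langle u-f,w\rangle_{-1}.
\]
For $\delta\leq1/2$, estimate \eqref{eq:coulomb-small} and
$\|\rho\|_2^2\leq2\|w\|_2^2+2\|u\|_2^2$ bound the third term by
$\nu(\|w\|_2^2+3\delta\|u\|_2^2+C_\delta)$. Thus \eqref{eq:comparison} holds
with
\[
 \cR=6\delta\nu\|u\|_2^2+2\nu C_\delta+2\mu\|u-f\|_{-1}\|w\|_{-1}.
\]
By \eqref{eq:entire-bounds}, $\nu\E\|u\|_2^2\leq C$. Let $\delta=\delta_K$
tend to zero so slowly that $\nu C_\delta\to0$. This gives
\eqref{eq:comparison-error}.
\end{proof}

\subsection{Long times}

\begin{proposition}[Convergence to the constant state]\label{prop:long}
We have
\[
 \lim_{S\to\infty}\ \limsup_{K\to\infty}\ \sup_{s\geq S}\E\|\rho_s\|_{-1}=0 .
\]
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:comparison} with $f=M$ and $\mu=1$. Since $\E u=M$,
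Proposition~\ref{prop:concentration} gives $\E\|u_s\|_{-1}^2=o(1)$, and hence
$\E\cR_s=o(1)$. This step does not use \eqref{eq:regime}. For $s\geq S\geq1$,
inequality \eqref{eq:comparison} gives
\[
 \frac1S\int_{s-S}^s\E\|w_r\|_1^4\dd r\leq\frac CS+o(1).
\]
Estimating the low Fourier modes by the $L^1$ norm and the high ones by
\eqref{eq:entropy-energy}, we have
\[
 \|w\|_{-1}\leq Cn\|w\|_1+\frac{C(\cH(\rho)+\cH(u))}{\sqrt{\log n}},
 \qquad n\geq2 .
\]
Average this over $[s-S,s]$, using \eqref{eq:uniform-energy} and
\eqref{eq:entire-bounds}. We find a deterministic time $r\in[s-S,s]$ with
\[
 \E\|w_r\|_{-1}\leq CnS^{-1/4}+\frac C{\sqrt{\log n}}+o(1),
\]
where $n$ and $S$ are fixed. By \eqref{eq:comparison},
\[
 \E\bigl[\|w_s\|_{-1}^2\bigm|\cF_r\bigr]
 \leq\|w_r\|_{-1}^2+\E\Bigl[\int_r^s\cR\Bigm|\cF_r\Bigr].
\]
Taking square roots and using Jensen's inequality gives
$\E\|w_s\|_{-1}\leq\E\|w_r\|_{-1}+o(1)$. Since
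$\|\rho_s\|_{-1}\leq\|w_s\|_{-1}+\|u_s\|_{-1}$, the claim follows by letting
$K$, then $S$, and then $n$ tend to infinity.
\end{proof}

\subsection{The initial layer and proof of the main theorem}

\begin{proposition}[Convergence to logarithmic diffusion]\label{prop:short}
If $\varepsilon\log K\to\infty$, then, for every $S<\infty$,
\[
 \lim_{K\to\infty}\ \sup_{0\leq s\leq S}\E\|\rho_s-g(s)\|_{-1}=0 .
\]
\end{proposition}

\begin{proof}
Let $g^0$ be smooth and positive with mass $M$. On $[0,S]$ let $\bar g$ be the
smooth solution of the logarithmic diffusion equation with datum $g^0$. Extend
it by $\bar g_s=g^0$ for $s<0$ and $\bar g_s=\bar g_S$ for $s>S$. Define
\[
 f=\bar g+\mu^{-1}\bigl(\partial_s\bar g-\Delta\log\bar g\bigr).
\]
Fix $\mu$ so large that $f\geq\frac12\min g^0$. Then $f$ and $\bar g$ are
profiles for suitable $a_\pm$, they satisfy \eqref{eq:relaxed-limit}, and
$f=\bar g$ on $(0,S)$. Condition \eqref{eq:regime} holds, so
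Proposition~\ref{prop:hydro} gives $\E\|u_s-\bar g_s\|_{-1}^2=o(1)$ for
$u=u^{f,(\mu,\nu,\zeta)}$. In particular, $\E\cR_s=o(1)$ on $(0,S)$ in
Lemma~\ref{lem:comparison}. For $s\leq S$ we obtain
\[
 \E\|\rho_s-u_s\|_{-1}^2
 \leq\E\|e^{\eta\Delta}\rho_0-u_0\|_{-1}^2+o(1)
 =\|\rho_0-g^0\|_{-1}^2+o(1).
\]
By \eqref{eq:log-contraction},
$\|\bar g_s-g(s)\|_{-1}\leq\|\rho_0-g^0\|_{-1}$ on $[0,S]$. Hence
\[
 \limsup_{K\to\infty}\ \sup_{0\leq s\leq S}\E\|\rho_s-g(s)\|_{-1}
 \leq2\|\rho_0-g^0\|_{-1},
\]
and the right-hand side can be made arbitrarily small.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (ii) follows from \eqref{eq:reduction} and Proposition~\ref{prop:long}.
For part (i), recall that $\|g(s)\|_{-1}\to0$ as $s\to\infty$. Together with
Propositions~\ref{prop:long} and~\ref{prop:short}, this gives
\[
 \lim_{K\to\infty}\ \sup_{s\geq0}\E\|\rho_s-g(s)\|_{-1}=0 .
\]
Markov's inequality and \eqref{eq:reduction} now give \eqref{eq:main}.
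\end{proof}

\appendix
\section{The regularized equations}\label{app:reg}

We prove Lemma~\ref{lem:reg}. All parameters are fixed, and constants may
depend on them. Extend $\sigma=\sigma_\zeta$ to $r<0$ by
$\sigma(r)=r/(2\sqrt\zeta)$, and extend $\varphi$ so that
$\varphi'=\nu+4(\sigma')^2$ on $\R$. Then $\sigma'$ is bounded and Lipschitz.

\subsection{Existence and regularity}

Let $\mu\geq0$, and let $\mathcal T\colon L^2\to L^2(\T^2;\R^2)$ be globally
Lipschitz. Consider
\begin{equation}\label{eq:general}
 \dd u=\mathcal A(s,u)\dd s+\cB_\zeta(u)\dd W,\qquad
 \mathcal A(s,u)=\Delta\varphi(u)-\diver\mathcal T(u)+\mu(f_s-u).
\end{equation}
The mass solves $\dot m=\mu(\int f-m)$, so it remains to construct the
mean-zero part. The Cauchy--Schwarz inequality gives
$(\sigma(a)-\sigma(b))^2\leq(a-b)\int_b^a(\sigma')^2$. By \eqref{eq:HS}, for
$u$ and $v$ of equal mass,
\begin{equation}\label{eq:variational}
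 2\langle\mathcal A(s,u)-\mathcal A(s,v),u-v\rangle_{-1}
 +\|\cB_\zeta(u)-\cB_\zeta(v)\|_{\HS}^2
 \leq-\nu\|u-v\|_2^2+C\|u-v\|_{-1}^2 .
\end{equation}
In the Gelfand triple $L^2\subset H^{-1}\subset(L^2)^*$ of mean-zero
functions, the coefficients are continuous and have linear growth. By
\eqref{eq:variational} they are monotone, and they are coercive (take $v$
constant). Under these conditions, the Krylov--Rozovskii theorem gives a
unique solution, which is Markov and is the weak limit of Galerkin
approximations \cite[Theorem~4.2.4 and Section~4.3]{LR15}.

We use the Fourier basis, which is orthogonal in both $L^2$ and $H^{-1}$. By
\eqref{eq:modes}, half the squared Hilbert--Schmidt norm of $\cB_\zeta(u)$, as
an operator into $L^2$, is
\[
 4\int\sigma'(u)^2|\nabla u|^2+\frac{4N_K}{F_K}\int\sigma(u)^2 .
\]
In the $L^2$ energy estimate the first term is absorbed by
$\int\varphi'(u)|\nabla u|^2$, and $\nu\|\nabla u\|_2^2$ is left over. The
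Galerkin approximations, and hence $u$, are therefore bounded in
$L^2(\Omega\times I;H^1)$. The It\^o formula in the triple
$H^1\subset L^2\subset H^{-1}$ \cite[Theorem~4.2.5]{LR15} gives
$u\in L^2(\Omega;C(I;L^2))$.

\subsection{The comparison inequality}

Let $u,v$ solve \eqref{eq:general} with $\mathcal T=0$ and data $f,\bar f$,
and let $w=u-v$. Let $\beta\in C^2(\R)$ have bounded second derivative. The
It\^o formula for $\int\beta(w)\psi$ \cite[Proposition~A.1]{DHV16} and
\eqref{eq:modes} give
\begin{equation}\label{eq:renormalized}
\begin{aligned}
 \frac{\mathrm d}{\mathrm ds}\E\int\beta(w)\psi
 ={}&-\E\int\beta'(w)\nabla\bigl(\varphi(u)-\varphi(v)\bigr)\cdot\nabla\psi
 +\mu\,\E\int\beta'(w)(f-\bar f-w)\psi\\
 &+\E\int\beta''(w)\psi\Bigl[-\nu|\nabla w|^2
 +4\bigl(\sigma'(u)-\sigma'(v)\bigr)^2\nabla u\cdot\nabla v\Bigr]\\
 &+\frac{4N_K}{F_K}\,\E\int\beta''(w)\psi\bigl(\sigma(u)-\sigma(v)\bigr)^2 .
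\end{aligned}
\end{equation}
Here we used the identity
\[
 |\sigma'(u)\nabla u-\sigma'(v)\nabla v|^2
 -\nabla w\cdot\bigl(\sigma'(u)^2\nabla u-\sigma'(v)^2\nabla v\bigr)
 =\bigl(\sigma'(u)-\sigma'(v)\bigr)^2\nabla u\cdot\nabla v .
\]
Choose $\beta=0$ on $(-\infty,0]$, $\beta'=1$ on $[\delta,\infty)$, and
$0\leq\beta''\leq2/\delta$. Since $\sigma$ and $\sigma'$ are Lipschitz, the
last two lines of \eqref{eq:renormalized} are at most
$C\delta\,\E\int(1+|\nabla u||\nabla v|)$. Moreover,
$\one_{\{w>0\}}\nabla(\varphi(u)-\varphi(v))
=\nabla(\varphi(u)-\varphi(v))_+$. Letting $\delta\to0$ proves
\eqref{eq:kato}.

The zero function solves \eqref{eq:relaxed} with $f=0$, so \eqref{eq:kato}
gives nonnegativity. For \eqref{eq:truncated-L2}, take $v=0$, $\bar f=0$ and
$\psi=1$ in \eqref{eq:renormalized}, approximate $\beta(r)=(r-R)_+^2$, and use
$\sigma(u)^2\leq u$ and $N_K\leq4\pi^2K^2F_K$.

\subsection{The interaction}

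For \eqref{eq:cut}, take $\mu=0$ and $\mathcal T(u)=u\,b(u)$, where
\[
 b(u)=\nu\,\min\{1,(R+1-\|u\|_2)_+\}\,\theta_L(u)\,V_\eta*u .
\]
This map $\mathcal T$ is globally Lipschitz, and $b$ is bounded. To see that
the solution is nonnegative, repeat the preceding computation for $w=-u$ and
$\psi=1$. The only new term is bounded by
$C\,\E\int\one_{\{0<|u|<\delta\}}|\nabla u|$, which tends to zero with
$\delta$.

Nonnegativity and conservation of mass give
$\|b\|_\infty\leq\nu M\|V_\eta\|_\infty$. The $L^2$ energy estimate is
therefore uniform in $R$. By \eqref{eq:variational}, applied up to a stopping
time, solutions for different values of $R$ or $L$ agree until one of the
cutoffs becomes active. Letting $R\to\infty$ gives existence and uniqueness
for \eqref{eq:cut}, and completes the proof of Lemma~\ref{lem:reg}. \qed

\section*{Use of AI tools}
The proofs and the text of this paper were produced by an AI system (Claude).
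They have not been checked by a human referee.

\begin{thebibliography}{99}
\small

\bibitem{CZ26} Y.~Chen and T.~Zhang.
Global well-posedness and asymptotic extinction for Keller--Segel systems with
superlinear noise. arXiv:2610.36485, 2026.

\bibitem{CF23} A.~Clini and B.~Fehrman.
A central limit theorem for nonlinear conservative SPDEs.
arXiv:2310.19924, 2023.

\bibitem{DGG21} K.~Dareiotis, M.~Gerencs\'er, and B.~Gess.
Porous media equations with multiplicative space-time white noise.
\emph{Ann. Inst. Henri Poincar\'e Probab. Stat.}, 57, 2021.

\bibitem{DG20} K.~Dareiotis and B.~Gess.
Nonlinear diffusion equations with nonlinear gradient noise.
\emph{Electron. J. Probab.}, 25, 2020.

\bibitem{D96} D.~S. Dean.
Langevin equation for the density of a system of interacting Langevin
processes. \emph{J. Phys. A}, 29, 1996.

\bibitem{DHV16} A.~Debussche, M.~Hofmanov\'a, and J.~Vovelle.
Degenerate parabolic stochastic partial differential equations: quasilinear
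case. \emph{Ann. Probab.}, 44, 2016.

\bibitem{DKP24} A.~Djurdjevac, H.~Kremp, and N.~Perkowski.
Weak error analysis for a nonlinear SPDE approximation of the Dean--Kawasaki
equation. \emph{Stoch. Partial Differ. Equ. Anal. Comput.}, 12, 2024.

\bibitem{Eva90} L.~C. Evans.
\emph{Weak Convergence Methods for Nonlinear Partial Differential Equations}.
CBMS Regional Conference Series 74, American Mathematical Society, 1990.

\bibitem{Feh25} B.~Fehrman.
Stochastic PDEs with correlated, non-stationary Stratonovich noise of
Dean--Kawasaki type. arXiv:2504.18370, 2025.

\bibitem{FG23} B.~Fehrman and B.~Gess.
Non-equilibrium large deviations and parabolic-hyperbolic PDE with irregular
drift. \emph{Invent. Math.}, 234, 2023.

\bibitem{FG24} B.~Fehrman and B.~Gess.
Well-posedness of the Dean--Kawasaki and the nonlinear Dawson--Watanabe
equation with correlated noise. \emph{Arch. Ration. Mech. Anal.}, 248, 2024.

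\bibitem{FGL21} F.~Flandoli, L.~Galeati, and D.~Luo.
Delayed blow-up by transport noise.
\emph{Comm. Partial Differential Equations}, 46, 2021.

\bibitem{FLL23} F.~Flandoli, D.~Luo, and E.~Luongo.
2D Smagorinsky type large eddy models as limits of stochastic PDEs.
arXiv:2302.13614, 2023.

\bibitem{Gal20} L.~Galeati.
On the convergence of stochastic transport equations to a deterministic
parabolic one. \emph{Stoch. Partial Differ. Equ. Anal. Comput.}, 8, 2020.

\bibitem{GO11} A.~Gloria and F.~Otto.
An optimal variance estimate in stochastic homogenization of discrete elliptic
equations. \emph{Ann. Probab.}, 39, 2011.

\bibitem{HRW12} M.~Hairer, M.~D. Ryser, and H.~Weber.
Triviality of the 2D stochastic Allen--Cahn equation.
\emph{Electron. J. Probab.}, 17, 2012.

\bibitem{Ham88} R.~S. Hamilton.
The Ricci flow on surfaces. In \emph{Mathematics and General Relativity},
Contemp. Math. 71, American Mathematical Society, 1988.

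\bibitem{Hed72} L.~I. Hedberg.
On certain convolution inequalities. \emph{Proc. Amer. Math. Soc.}, 36, 1972.

\bibitem{JL92} W.~J\"ager and S.~Luckhaus.
On explosions of solutions to a system of partial differential equations
modelling chemotaxis. \emph{Trans. Amer. Math. Soc.}, 329, 1992.

\bibitem{Ji26} X.~Ji.
Large deviations for the two-dimensional Dean--Kawasaki equation with Coulomb
interactions. arXiv:2609.23730, 2026.

\bibitem{JSW26} X.~Ji, Y.~Sun, and Z.~Wu.
Dean--Kawasaki equation with Biot--Savart and Keller--Segel interactions:
existence and large deviations. arXiv:2605.13479, 2026.

\bibitem{K98} K.~Kawasaki.
Microscopic analyses of the dynamical density functional equation of dense
fluids. \emph{J. Stat. Phys.}, 93, 1998.

\bibitem{KX16} A.~Kiselev and X.~Xu.
Suppression of chemotactic explosion by mixing.
\emph{Arch. Ration. Mech. Anal.}, 222, 2016.

\bibitem{KLvR19} V.~Konarovskyi, T.~Lehmann, and M.-K. von Renesse.
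Dean--Kawasaki dynamics: ill-posedness vs. triviality.
\emph{Electron. Commun. Probab.}, 24, 2019.

\bibitem{KLvR20} V.~Konarovskyi, T.~Lehmann, and M.-K. von Renesse.
On Dean--Kawasaki dynamics with smooth drift potential.
\emph{J. Stat. Phys.}, 178, 2020.

\bibitem{KT26} F.~Kong and K.~Tawri.
Suppression of blow-up in two-dimensional Keller--Segel systems by stochastic
Couette flows. arXiv:2609.25551, 2026.

\bibitem{LR15} W.~Liu and M.~R\"ockner.
\emph{Stochastic Partial Differential Equations: An Introduction}.
Springer, 2015.

\bibitem{Rez91} F.~Rezakhanlou.
Hydrodynamic limit for attractive particle systems on $\mathbb Z^d$.
\emph{Comm. Math. Phys.}, 140, 1991.

\bibitem{Vaz06} J.~L. V\'azquez.
\emph{Smoothing and Decay Estimates for Nonlinear Diffusion Equations}.
Oxford University Press, 2006.

\end{thebibliography}

\end{document}
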